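\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Undecidability of the Tropical Painlev\'e Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halburd and Southall proposed that ultra-discrete equations of Painlev\'e type can be recognized by the finite order of their tropical meromorphic solutions. We show that the ultra-discrete Painlev\'e equations pass this test, but that the equations which pass it cannot be classified: they do not form a recursively enumerable set. This holds for third order equations with linear and periodic coefficients, and for autonomous equations of every order at least seven, where no algorithm can even tell finite order from exponential growth. We also construct chaotic second order equations which pass the test and are not equivalent to any ultra-discrete Painlev\'e equation.
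\end{abstract}

\maketitle

\section{Introduction}

Tropical Nevanlinna theory was created in order to detect integrability. For difference equations in the complex plane, the existence of finite-order meromorphic solutions serves as a Painlev\'e property \cite{AHH}, and in a natural second order class it leads to a short explicit list of equations \cite{HK}. Halburd and Southall \cite{HS} defined the Nevanlinna functions of a piecewise linear real function with the aim of classifying ultra-discrete equations in the same way. They gave evidence that the ultra-discrete Painlev\'e equations have finite-order solutions, and proposed finite order as the ultra-discrete Painlev\'e property. In the formulation of Korhonen and Tohge \cite{KT}, the proposal is that an equation with enough finite-order tropical meromorphic solutions must be of Painlev\'e type.

The value distribution side of the theory is now well developed. Second main theorems have been proved for tropical meromorphic functions by Laine and Tohge \cite{LT}, for tropical holomorphic curves by Korhonen and Tohge \cite{KT}, for hypersurfaces by Cao and Zheng \cite{CZ}, and without growth conditions by Halonen, Korhonen and Filipuk \cite{HKF}. The applications to equations consist mainly of lemmas of Clunie type, the study of linear equations, and sufficient conditions for infinite order; see \cite{HS,LT,CKW}. The competing test of ultra-discrete singularity confinement \cite{JL} admits an equation with exponentially growing solutions \cite{GRTTC}, but the finite-order test rejects that equation \cite{HS}. Halburd and Southall also found numerically some non-confining equations with finite-order solutions, but these solutions eventually coincided with solutions of integrable equations. As far as we know, it has remained open whether a chaotic equation can have only finite-order solutions, and whether the equations that pass the test can be classified.

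In this paper we answer both questions. The central results, Theorems~\ref{third} and~\ref{auto} below, associate with every counter machine an ultra-discrete equation. If the machine does not halt, all solutions have finite order. If it halts, an open set of solutions have infinite order. Hence no finite list of explicit families, and no infinite list generated by an algorithm, can describe the equations which pass the test. This happens already in order three, and for autonomous equations in order seven. In order two we show that the bounded orbits of an arbitrary autonomous equation can be embedded in an equation all of whose solutions have finite order (Theorem~\ref{second}). Thus finite order is necessary for an equation to be an ultra-discrete Painlev\'e equation (Theorem~\ref{painleve}), but it is not sufficient, however many finite-order solutions are demanded (Corollary~\ref{chaos}).

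Piecewise affine maps have long been known to simulate computations \cite{Moore}. The closest results to ours are the undecidability of global convergence for continuous piecewise affine maps \cite{BBKT}, and Koiran's theorem that their topological entropy is uncomputable \cite{Koiran}. These results concern maps that need not be invertible. Our equations define volume-preserving homeomorphisms with integer slopes, so the orbits that encode no computation cannot be collapsed, and we need a polynomial bound along all of them. We obtain it by making the steps of the computation exponentially sparse in time, and by adding a monotone variable that switches the computation off after boundedly many errors. The coding of counters by prime powers is due to Minsky \cite{Minsky} and Conway \cite{Conway}. The moving walls are modelled on the Fermi--Ulam problem \cite{Ulam}, and the contraction argument for prescribed orbits is the anti-integrable method of \cite{AA}.

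\section{Tropical meromorphic solutions}

The tropical operations are $a\oplus b=\max\{a,b\}$, $a\odot b=a+b$ and $a\oslash b=a-b$. We mostly use ordinary notation, and we put
$$
a^+=\max\{a,0\},\qquad [a]_h=\max\{-h,\min\{a,h\}\}\quad (h\geq0).
$$
A function on $\R^d$ is \textit{tropical rational} if it is built from the coordinates and real constants by finitely many tropical operations. It is \textit{defined over} $\Q$ if the constants are rational. These classes are closed under composition, and under the scaling $F\mapsto\gamma F(\cdot/\gamma)$ with rational $\gamma>0$. Affine functions with integer slopes, prescribed on finitely many disjoint compact intervals, extend to a bounded tropical rational function on $\R$: in each gap use a steep segment and a horizontal one. The extension is defined over $\Q$ if the data are rational.

A \textit{tropical meromorphic function} is a continuous piecewise linear function $y:\R\to\R$ whose corners have no finite limit point. We allow real slopes as in \cite{LT,KT}, but all our statements and proofs also hold with the integer slopes of \cite{HS}. Let $\omega_y(x)=y'(x+)-y'(x-)$ and $n(r,y)=\sum_{|x|\leq r}(-\omega_y(x))^+$. The characteristic function is $T(r,y)=m(r,y)+N(r,y)$, where
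$$
m(r,y)=\frac{y(r)^++y(-r)^+}{2},\qquad N(r,y)=\frac12\int_0^r n(t,y)\,dt.
$$
It satisfies the Jensen formula $T(r,y)-T(r,-y)=y(0)$ \cite{HS,LT}. The function $y$ has \textit{finite order} if $T(r,y)=O(r^\rho)$ for some $\rho$.

A vector $Y=(y_1,\ldots,y_d)$ has finite order if all its coordinates do. Equivalently, the tropical Cartan characteristic \cite{KT} of the curve $[g:g\odot y_1:\cdots:g\odot y_d]$, where $\omega_g=\max_i(-\omega_{y_i})^+$, grows polynomially. Indeed, that characteristic equals $N(r,-g)+m(r,y_1\oplus\cdots\oplus y_d)+O(1)$.

We consider equations of order $k$ of the form
\begin{equation}\label{general}
y(x+k)\pm y(x)=R\bigl(x,y(x+1),\ldots,y(x+k-1)\bigr).
\end{equation}
We say that $R$ has \textit{linear and periodic coefficients} if it is a tropical rational function of the shifts of $y$, of $x$, and of finitely many tropical meromorphic functions $\pi_i(x)$ with integer periods. These are the coefficients that occur in the ultra-discrete Painlev\'e equations; see \cite[Section~4]{HS}. For $R$ to be defined over $\Q$ we also require the graphs of the $\pi_i$ to have integer slopes and rational vertices, so that $R$ is given by a finite amount of data.

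Any continuous piecewise linear function on $[x_0,x_0+k]$ satisfying \eqref{general} at $x_0$ extends uniquely to a tropical meromorphic solution. We give the set of solutions the topology of locally uniform convergence.

\begin{definition}
An ultra-discrete equation or system has the \textit{tropical Painlev\'e property} if all of its tropical meromorphic solutions have finite order.
\end{definition}

The next two lemmas reduce the study of growth to the study of slopes.

\begin{lemma}\label{slope}
If $y$ is tropical meromorphic, then $|y'(x+)|\leq 4T(r+1,y)+O(1)$ for $|x|\leq r$.
\end{lemma}

\begin{proof}
We have $|y'(x+)-y'(0+)|\leq n(r,y)+n(r,-y)$ and $n(r,\pm y)\leq 2N(r+1,\pm y)$. Now apply the Jensen formula.
\end{proof}

\begin{lemma}\label{criterion}
Let $\mathcal B$ be a finite set of pairs $(A,b)$, where $A\in GL_d(\Z)$ and $b(x)=\alpha x+\pi(x)$ with $\alpha\in\R^d$ and $\pi$ a tropical meromorphic vector of integer period. Let $Y$ be a tropical meromorphic vector. Suppose there are $C,\rho>0$ such that for all $s\in[-\frac12,\frac12]$ and $n\geq1$ one can choose $(A_j,b_j)\in\mathcal B$ with
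$$
Y(s+j+1)=A_jY(s+j)+b_j(s+j),\qquad \|A_jA_{j-1}\cdots A_i\|\leq Cn^\rho
$$
for $-n\leq i\leq j\leq n$. Then $Y$ has finite order.
\end{lemma}

\begin{proof}
The products have determinant $\pm1$, so their inverses have norm $O(n^{d\rho})$. Divide $[-\frac12,\frac12]$ into finitely many intervals on which $Y(s)$ and the finitely many functions $\pi(s+j)$, $j\in\Z$, are affine. On one such interval let $l_1,\ldots,l_L$ be the coordinates of these functions, of the functions $\alpha s$, and of the constants $\alpha$.

By iteration, each coordinate of $Y(s\pm n)$ equals $\sum m_il_i(s)$ for some integers $m_i=O(n^{d\rho+2})$ depending on $s$. Its graph therefore lies in a union of polynomially many lines, whose slopes and heights are polynomially bounded in $n$. Each corner is an intersection point of two of these lines. Hence the values, the number of poles and the multiplicities are all polynomially bounded.
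\end{proof}

We apply Lemma~\ref{criterion} as follows. For each tropical rational function $F$ that occurs, fix a finite set of affine functions with integer slopes which contains zero and all affine pieces of $F$. The set for $[F]_h$ is taken to include the set for $F$. A \textit{branch} of $F$ at a point is a member of this set that has the same value as $F$ at that point. If a step of an equation is composed of substitutions $y_i\mapsto\pm y_i+F$, with $F$ independent of $y_i$, then every choice of branches gives a pair $(A,b)$ as in the lemma. We call $A$ the \textit{matrix of the step}. No differentiability is needed.

\section{Ultra-discrete Painlev\'e equations}

Consider a $q$-Painlev\'e equation in Sakai's classification \cite{Sakai}, written so that the map and its inverse are subtraction-free in the variables and in the independent parameters. Replacing sums, products and quotients by their tropical counterparts gives a system
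$$
Y(x+1)=\Psi(a(x),Y(x)),\qquad Y(x)\in\R^2,
$$
whose parameters $a(x)$ are sums of linear and periodic functions and follow the tropical form of the parameter evolution. We call such a system an \textit{ultra-discrete Painlev\'e equation}; see \cite{GORTT} for examples and \cite{Ormerod} for the interpretation in terms of valuations.

Takenawa \cite[Theorem 4.4]{Takenawa} proved that the $n$th iterate of each equation in Sakai's list has degree $O(n^2)$ in the variables. Together with Lemma~\ref{criterion}, this gives the expected half of the proposal of Halburd and Southall.

\begin{theorem}\label{painleve}
Every ultra-discrete Painlev\'e equation has the tropical Painlev\'e property. Moreover, the map $Y(x)\mapsto Y(x+n)$ has Lipschitz constant $O(n^2)$, uniformly in $x$.
\end{theorem}

\begin{proof}
Let $h_P$ denote the support function of the Newton polytope of a polynomial $P$ in the parameters and the variables. Then $h_{PQ}=h_P+h_Q$. A coordinate of the $n$th iterate has a subtraction-free expression $P_1/Q_1$, with tropical form $h_{P_1}-h_{Q_1}$. It also has an expression $P/Q$ of degree $O(n^2)$ in the variables. Since $P_1Q=PQ_1$, the tropical form equals $h_P-h_Q$. This proves the Lipschitz bound.

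Given a solution and $s,n$, approximate $Y(s-n)$ by points at which the next $2n+1$ steps are locally affine. Along a subsequence the affine pieces are fixed, and by continuity they are branches along the given solution. Their matrices lie in $GL_2(\Z)$, because the inverse steps have integer slopes. Their partial products are Jacobian matrices of iterates, and so have norm $O(n^2)$. Lemma~\ref{criterion} applies.
\end{proof}

\section{Multiplier graphs}

In this section we express the halting problem in terms of multiplication by rational numbers.

A \textit{counter machine} $\M$ has two counters with values in the non-negative integers, and finitely many instructions. One of these is the halting instruction $H$. Each of the others refers to one counter and has one of the forms
\begin{itemize}
\item add one and go to instruction $i'$;
\item if the counter is zero go to $i'$, and otherwise subtract one and go to $i''$.
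\end{itemize}
By Minsky's theorem \cite[Chapter 14]{Minsky}, the set of machines that do not halt when started with empty counters is not recursively enumerable. We add loops that empty both counters at the start, and again before halting. Then halting does not depend on the initial values of the counters.

We associate with $\M$ a finite directed graph in which each vertex $q$ has a \textit{multiplier} $\lambda_q\in\Q$ and a \textit{residue} $\varphi_q\in[0,1)$. Assign the primes $3$ and $5$ to the two counters. Each instruction is a vertex of residue $0$. Below, $P$ is the prime of the counter concerned, and $m\geq4$ is an integer chosen differently for each vertex.
\begin{itemize}
\item An addition has multiplier $2^mP$ and an edge to $i'$.
\item A test has multiplier $2^m/P$, an edge to $i''$, and edges to $P-1$ new vertices with residues $1/P,\ldots,(P-1)/P$. Each new vertex has a multiplier of the form $2^mP$ and an edge to $i'$.
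\end{itemize}
Finally we add a vertex $I$, an edge from $H$ to $I$, and an edge from $I$ to the first instruction. There are two ways to complete the construction.

\begin{definition}
The \textit{multiplier graph of the first kind} has $\lambda_I=2$, $\varphi_I=0$ and $\lambda_H=4$. The \textit{multiplier graph of the second kind} has $\lambda_I=4$, $\varphi_I=\frac12$ and $\lambda_H=\frac12$, and an additional edge from $H$ to itself. A \textit{run} in either graph is a sequence $(q_j,t_j)$, where the $q_j$ form a path and
$$
t_j>0,\qquad t_j\in\varphi_{q_j}+\Z,\qquad t_{j+1}=\lambda_{q_j}t_j.
$$
\end{definition}

In both graphs the multipliers are distinct, no product of two of them equals $1$, and the successors of any vertex have distinct residues. Also $\lambda_q\geq2$ for $q\neq H$, and all denominators of multipliers and residues divide $30$.

\begin{lemma}\label{runs}
If $\M$ does not halt, then no run leads from $I$ to $H$. If $\M$ halts, then there are infinite runs with $\inf t_j$ arbitrarily large which, in the first kind, visit $H$ along an infinite arithmetic progression of indices, and, in the second kind, are periodic.
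\end{lemma}

\begin{proof}
At an instruction, $t_j$ is a positive integer. Regard the exponents of $3$ and $5$ in $t_j$ as the counters. Since $2^mt_j/P$ is an integer exactly when $P$ divides $t_j$, a run starting at $I$ follows the computation of $\M$. This proves the first assertion.

Suppose that $\M$ halts, and let $L$ be a large power of $7$. In the first kind the run from $(I,2^lL)$ returns to a state $(I,2^{l'}L)$ after a number of steps that does not depend on $l$. In the second kind the run from $(I,L/2)$ reaches a state $(H,2^lL)$, and repeated halving brings it back to $(I,L/2)$. In both cases $t_j\geq L/2$.
\end{proof}

\section{Tropical birational maps}

We now realize a multiplier graph by a tropical rational bijection of $\R^4$, with coordinates $(u,v,\xi,w)$. The point $(u,v)$ flies back and forth between the walls $v=\pm u$, and $\xi$ determines its velocity. The flight that belongs to a vertex $q$ multiplies the distance from the origin by about $\lambda_q$. At a wall the value of $\xi$ is changed twice: first to a value that names an edge, and one step later to a value that names the next vertex. The variable $w$ records violations of these rules.

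\subsection*{The construction}
Let $\alpha,\beta$ range over all vertices and edges. For a vertex $q$ put
$$
\kappa_q=\frac{\lambda_q+1}{\lambda_q-1},\qquad \iota_q=\operatorname{sign}(\lambda_q-1),\qquad \ell_q=\sigma-\varphi_q,
$$
where $\sigma$ is chosen below. Note that $\iota_q\kappa_q>1$. For a vertex $q$ and an edge $e=(q,q')$ put
\begin{align*}
\theta_q&=-(\kappa_q+1)\ell_q, & \Gamma_q&=\theta_q+(\kappa_q+1)\Z,\\
\theta_e&=(\kappa_q-1)(\ell_{q'}-1), & \Gamma_e&=\theta_e+(\kappa_q-1)\Z.
\end{align*}
We choose a rational $\sigma\in(0,\frac1{20})$ such that $\theta_\alpha\notin\Gamma_\beta$ whenever $\alpha\neq\beta$. For two edges leaving the same vertex this holds for all $\sigma$, since their endpoints have different residues. In all other cases $\theta_\alpha-\theta_\beta$ is a non-constant affine function of $\sigma$, since the numbers $\pm\kappa_q$ are all distinct. So only a discrete set of values is excluded.

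Let $\lambda_*=\max\lambda_q$. Choose $\delta>0$, the reciprocal of an integer, such that
\begin{equation}\label{delta}
\delta\leq\frac1{4000\lambda_*},\qquad \dist\bigl(\theta_\alpha,\Gamma_\beta\setminus\{\theta_\alpha\}\bigr)>10\delta\quad\text{for all }\alpha,\beta.
\end{equation}
Choose distinct positive integers $a_\alpha$, and integers $\Lambda\geq16\delta^{-1}\max a_\alpha$ and $u_*>3+\max|\theta_\alpha|$. All functions defined below are tropical rational over $\Q$, and they can be computed from $\M$.

Let $U$ be an even and $V$ an odd bounded function such that, for $|\eta|\leq\frac14$,
\begin{equation}\label{velocity}
(U,V)(a_q+\eta)=\iota_q(1,\kappa_q),\qquad (U,V)(a_e+\eta)=(1,\,1+\theta_{q'}-\theta_e+\eta).
\end{equation}
In the first kind we take $U\equiv1$, and we make one exception to \eqref{velocity} by setting $V(a_H+\eta)=\kappa_H+\eta$. A vertex is called \textit{flat} unless it is this exceptional vertex.

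Let $g$ vanish outside the $2\delta$-neighbourhoods of the points $\theta_\alpha$ and satisfy
$$
g(\theta_e+z)=a_e-a_q,\qquad g(\theta_q+z)=\Lambda z\qquad (|z|\leq\delta),
$$
where again $e=(q,q')$. Fix an integer $B>1+\sup\max\{|U|,|V|,|g|\}$, and put
$$
K(u,v,w)=\bigl[g(v-u)-g(-v-u)\bigr]_h,\qquad h=\min\{(u-u_*)^+,(B-|w|)^+\}.
$$

For $\varepsilon=\pm1$ we call $\varepsilon v-u$ a \textit{depth}. Near depth $\theta_\alpha$, the permitted values of $\varepsilon\xi$ before and after the change are
\begin{align*}
\In(e)&=\{a_q\}, & \Out(e)&=\{a_e\} &&\text{for } e=(q,q'),\\
\In(q)&=\{a_e: e\text{ ends at }q\}, & \Out(q)&=\{-a_q\}.
\end{align*}
Put
$$
b_{\varepsilon,\alpha}(u,v)=\min\bigl\{1,(3-|\varepsilon v-u-\theta_\alpha|/\delta)^+\bigr\},\qquad
D_A(\xi)=\bigl(\dist(\xi,A)/\delta-2\bigr)^+,
$$
with $D_\emptyset=1$. Let $\chi(u,v,\xi)\in[0,1]$ be the maximum, over all $\varepsilon$ and $\alpha$, of
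$$
\min\bigl\{b_{\varepsilon,\alpha}(u,v),D_{\Out(\alpha)}(\varepsilon\xi)\bigr\}
\quad\text{and}\quad
\min\bigl\{b_{\varepsilon,\alpha}(u+U(\xi),v+V(\xi)),D_{\In(\alpha)}(\varepsilon\xi)\bigr\}.
$$

To pass to scalar equations we must be able to switch the map off continuously. For $p\geq0$ let
$$
U_p=[U]_p,\qquad V_p=[V]_p,\qquad K_p=[K]_{(p-B)^+},\qquad \chi_p=[\chi]_p,
$$
except that $U_p\equiv1$ in the first kind. Define $\Phi_p(u,v,\xi,w)=(u',v',\xi',w')$ by
\begin{equation}\label{Phi}
\begin{aligned}
u'&=u+U_p(\xi), & v'&=v+V_p(\xi),\\
\xi'&=\xi+K_p(u',v',w),\qquad & w'&=w-\chi_p(u',v',\xi').
\end{aligned}
\end{equation}
This map is a composition of four shears. For $p\geq2B$ it does not depend on $p$, and we denote it by $\Phi$. In forming the matrices of the steps we choose, for each of the four increments, a constant branch whenever there is one.

\subsection*{Machines that do not halt}

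\begin{proposition}\label{upper}
If $\M$ does not halt, there are $C,\rho>0$ with the following property. For all $p\geq0$ and $n\geq2$, along any orbit segment of $\Phi_p$ with at most $n$ steps on which $|u|\leq n$, the product of the matrices has norm at most $Cn^\rho$.
\end{proposition}

\begin{proof}
Write the orbit as $(u_m,v_m,\xi_m,w_m)$, and call $m$ a \textit{kick} if $\xi_m\neq\xi_{m-1}$. At a step without a kick the branch of $K_p$ is zero. The matrix is then block unitriangular for the ordering $\xi$, $(u,v)$, $w$, and it belongs to a fixed finite set. So any stretch without kicks contributes a factor $O(n^2)$. We may therefore assume that there is a kick. Then $p>B$, so that $U_p=U$, $V_p=V$ and $\chi_p=\chi$.

\smallskip
\textit{Step 1: there are boundedly many errors.} At a kick $m$ we have $u_m>u_*$ and $|w_{m-1}|<B$, and there is a unique pair $(\varepsilon,\alpha)$, the \textit{type} of the kick, with $|\varepsilon v_m-u_m-\theta_\alpha|\leq2\delta$. Call the kick \textit{good} if
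$$
\dist(\varepsilon\xi_{m-1},\In(\alpha))\leq3\delta\quad\text{and}\quad\dist(\varepsilon\xi_m,\Out(\alpha))\leq3\delta,
$$
and \textit{bad} otherwise. At a bad kick $\chi=1$ at time $m-1$ or at time $m$, and so $w_m\leq w_{m-2}-1$. As $w$ never increases, three bad kicks $m<m'<m''$ satisfy $w_{m''-1}\leq w_{m-1}-1$. Hence there are at most $4B+2$ bad kicks. It is now enough to bound polynomially the product along a chain of consecutive good kicks.

\smallskip
\textit{Step 2: a chain follows the graph.} The $a_\alpha$ are distinct positive integers, and $\xi$ is constant between kicks. So in a chain a kick of type $(\varepsilon,q)$ is followed by one of type $(-\varepsilon,e)$ with $e$ leaving $q$. A kick of type $(\varepsilon,e)$, $e=(q,q')$, is followed by one of type $(\varepsilon,q')$. If the latter transition takes $l$ steps, then \eqref{velocity} gives
$$
(l-1)|\theta_{q'}-\theta_e|\leq(4+3l)\delta,
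$$
and so $l=1$ by \eqref{delta}. The kicks of vertex type thus determine a path $q_0,q_1,\ldots$ in the graph. Define $\tilde t_j=u-\ell_{q_j}$ at the $j$th of these kicks. Then $1\leq\tilde t_j\leq n+1$. Since $u$ changes by $\pm1$ at each step of the chain, there is $s$ with $|s|\leq\frac12$ and
\begin{equation}\label{congruence}
\tilde t_j\in s+\varphi_{q_j}+\Z\qquad\text{for all }j.
\end{equation}

Let $q=q_j$ be flat, and let its kick have type $(-\varepsilon,q)$. The quantity $\varepsilon v-\kappa_qu$ is constant during the next flight. At the start it is within $2\delta$ of $-(\kappa_q+1)\tilde t_j$. At the end $u=\tilde t_{j+1}+\ell_{q_{j+1}}-1$, and the quantity is within $2\delta$ of $-(\kappa_q-1)\tilde t_{j+1}$. As $\kappa_q-1=2/(\lambda_q-1)$, we obtain
\begin{equation}\label{approx}
|\tilde t_{j+1}-\lambda_{q_j}\tilde t_j|\leq2\delta|\lambda_{q_j}-1|.
\end{equation}

\smallskip
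\textit{Step 3: the path does not return to $H$ after passing from $H$ to $I$.} Suppose that $q_i=H$ and $q_{i+1}=I$, and that $l>i+1$ is the next index with $q_l=H$. Apply \eqref{approx} with $j=i+1$ in the first kind, where $\lambda_I=2$, and with $j=i$ in the second kind, where $\lambda_H=\frac12$. In either case \eqref{congruence} gives $|s|\leq2\delta$. The positive numbers $t_j=\tilde t_j-s\in\varphi_{q_j}+\Z$ then satisfy
$$
|t_{j+1}-\lambda_{q_j}t_j|\leq4\delta\lambda_*<\frac1{900}\qquad(i<j<l).
$$
The left side is an integer multiple of $1/900$, so it vanishes. We have found a run from $I$ to $H$, contrary to Lemma~\ref{runs}.

\smallskip
\textit{Step 4: a chain has $O(\log n)$ kicks.} By Step 3 the indices with $q_j=H$ are consecutive, and in the first kind there is at most one. By \eqref{approx}, $\tilde t_{j+1}\geq\frac32\tilde t_j$ if $q_j\neq H$, while $\tilde t_{j+1}\leq\frac23\tilde t_j$ if $q_j=H$ in the second kind. Since $1\leq\tilde t_j\leq n+1$, the claim follows.

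During the flight of a flat vertex the branches of $U$, $V$ and $K_p$ are constant. Both depths change at fixed non-zero rates, so $\chi$ vanishes at all but boundedly many steps. The matrix is the identity whenever $\chi$ vanishes. Thus each such flight, and each kick, contributes a bounded factor. The exceptional flight occurs at most once and contributes $O(n^2)$. The product along the chain is therefore at most $n^2e^{O(\log n)}$.
\end{proof}

\subsection*{Machines that halt}

\begin{proposition}\label{lower}
If $\M$ halts, there are a convex open set $\Omega\subset\R^4$, on which $\dist(u,\sigma+\Z)<\delta$, and an affine function $\psi$ taking both signs on $\Omega$, with the following property. Let $Y:[a,b]\to\Omega$ be a continuous piecewise linear path with $\psi(Y(a))<0<\psi(Y(b))$. Then there is $c>0$ such that for every large $r$ the $v$-coordinate of some $\Phi^n\circ Y$, $0\leq n\leq r$, has a slope of modulus at least $\exp(c\log^2r)$ in the first kind, and at least $\exp(cr)$ in the second kind.
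\end{proposition}

\begin{proof}
Take an infinite run from Lemma~\ref{runs} with all $t_j>u_*+B+10$. Let $e_j=(q_j,q_{j+1})$ and $\varepsilon_j=(-1)^j$. We first describe a model path in the $(u,v)$-plane, through the points
$$
X_j=\bigl(t_j+\ell_{q_j},\ \varepsilon_j(t_j+\ell_{q_j}+\theta_{q_j})\bigr).
$$
From $X_j$ it makes $m_j=|t_{j+1}+\ell_{q_{j+1}}-1-t_j-\ell_{q_j}|$ steps equal to $\iota_{q_j}(1,\varepsilon_{j+1}\kappa_{q_j})$. Here $m_j$ is a positive integer, since $t_j+\ell_{q_j}\in\sigma+\Z$. Because $t_{j+1}=\lambda_{q_j}t_j$, the calculation leading to \eqref{approx} shows that the path arrives at depth $\varepsilon_{j+1}v-u=\theta_{e_j}$. One further step, equal to $(U,V)(\varepsilon_{j+1}a_{e_j})$, takes it to $X_{j+1}$.

During the flight the two depths are strictly monotone, and they lie in $\Gamma_{q_j}$ and $\Gamma_{e_j}$. By \eqref{delta}, all depths of the model path are therefore more than $10\delta$ away from all $\theta_\alpha$, apart from the scheduled values $\theta_{q_j}$ and $\theta_{e_j}$.

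Let $n_j=\sum_{i<j}(m_i+1)$. We look for an orbit of $\Phi$ whose state at time $n_j$ is
\begin{equation}\label{state}
(u,v)=X_j+(s,z_j),\qquad \xi=-\varepsilon_ja_{q_j}+\eta_j,\qquad |w|<1,
\end{equation}
where $|s|\leq\delta/8$, $|z_j|\leq\delta/4$ and $|\eta_j|\leq\delta/2$. Put $\tau_j=1$ if $q_j$ is flat, and $\tau_j=m_j+1$ otherwise. Such states lie on one orbit provided that
\begin{equation}\label{linear}
z_{j+1}=z_j+\tau_j\eta_j,\qquad \eta_{j+1}=\eta_j+\Lambda(z_{j+1}-c_{j+1}),
\end{equation}
where $c_j=\varepsilon_j\bigl(s-(a_{e_{j-1}}+a_{q_j})/\Lambda\bigr)$. Indeed, between the times $n_j$ and $n_{j+1}$ the deviation of $v$ from the model path lies between $z_j$ and $z_{j+1}$, so the depths deviate by less than $\delta$. Hence $K$ acts only at the scheduled times, its truncation is inactive, and $\chi$ vanishes near every point of the orbit. Then \eqref{Phi} reduces to \eqref{linear}. It also follows that $\Phi$ is affine near each point of such an orbit.

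Eliminating $\eta_j$ from \eqref{linear} gives
$$
z_j=\frac{\Lambda c_j+z_{j-1}/\tau_{j-1}+z_{j+1}/\tau_j}{\Lambda+1/\tau_{j-1}+1/\tau_j}\qquad(j\geq1).
$$
We have $|c_j|\leq\delta/4$. So for given $s$ and $z_0$ the right side defines a contraction on the sequences bounded by $\delta/4$. Its fixed point $z_j(s,z_0)$ is affine in $(s,z_0)$, with coefficients bounded uniformly in $j$. The corresponding $\eta_j$ satisfy $|\eta_j|\leq\delta/2$.

Let $\Omega$ consist of the states \eqref{state} with $j=0$, $|s|<\delta/8$, $|z_0|<\delta/4$ and arbitrary $\eta_0$, and let
$$
\psi=\eta_0-\bigl(z_1(s,z_0)-z_0\bigr)/\tau_0.
$$
The points of $\Omega$ where $\psi=0$ have the orbits just constructed. Let $x_*$ be the last zero of $\psi\circ Y$. The right derivative of $Y$ at $x_*$ is the sum of a vector tangent to $\{\psi=0\}$ and a positive multiple of the unit vector in the $\xi$-direction. Under the derivative of $\Phi^{n_j}$ the first vector has bounded $v$-component. The unit vector evolves by the homogeneous form of \eqref{linear}, starting from $z_0=0$ and $\eta_0=1$. All terms are then non-negative and $z_{j+1}\geq\Lambda\tau_jz_j$, so that
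$$
z_j\geq\Lambda^{j-1}\tau_0\tau_1\cdots\tau_{j-1}.
$$
In the second kind $n_j=O(j)$, and the assertion follows. In the first kind $2^jt_0\leq t_j\leq\lambda_*^jt_0$. Hence $\log n_j=O(j)$, and $\tau_j\geq2^j$ along an arithmetic progression. Thus $\log z_j$ exceeds a positive multiple of $j^2$ for large $j$, as required.
\end{proof}

\section{Undecidability of the tropical Painlev\'e property}

We can now prove the main results. Their classical model is the theorem of Halburd and Korhonen \cite{HK} on equations $w(z+1)+w(z-1)=R(z,w(z))$ with $R$ rational in $w$. If such an equation has an admissible meromorphic solution of finite order, then either the solution satisfies a difference Riccati equation, or the equation can be brought to one of finitely many explicit forms. The following two theorems rule out such a list for the tropical Painlev\'e property.

\begin{theorem}\label{third}
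From a counter machine $\M$ one can compute a bounded function $R$ with linear and periodic coefficients, defined over $\Q$, such that the equation
\begin{equation}\label{thirdeq}
y(x+3)-y(x)=R\bigl(x,y(x+1),y(x+2)\bigr)
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] If $\M$ does not halt, every tropical meromorphic solution has finite order.
\item[(ii)] If $\M$ halts, there is a non-empty open set of solutions each of which satisfies $T(r,y)\geq\exp(c\log^2r)$ for some $c>0$ and all large $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the graph of the first kind. Put $\pi(x)=15B\bigl(\frac13-\dist(x,3\Z)\bigr)^+$ and
$$
R(x,a,b)=3V_{\pi(x)}\Bigl(\frac a3\Bigr)+3K_{\pi(x-1)}\Bigl(\frac{x+2}3,\frac b3,\frac a3\Bigr)-3\chi_{\pi(x-2)}\Bigl(\frac{x+1}3,\frac a3,\frac b3\Bigr).
$$
The scaling by $3$ preserves integer slopes. For a solution $y$ let
$$
Y(t)=\bigl(t,\tfrac13y(3t),\tfrac13y(3t+1),\tfrac13y(3t+2)\bigr).
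$$
Suppose that $\dist(t,\Z)\leq\frac16$. At $x=3t$, $3t+1$ and $3t+2$, only the first, second and third term of $R$, respectively, can be non-zero. The equation at these three points says precisely that
$$
Y(t+1)=\Phi_p(Y(t)),\qquad p=\pi(3t),
$$
and $p$ is unchanged when $t$ is increased by one.

Consider the first order system for $(y(x),y(x+1),y(x+2))$ on $s+\Z$, where $|s|\leq\frac12$. Taken in groups of three, its matrices multiply to the $(v,\xi,w)$-blocks of the matrices of $\Phi_p$. The latter matrices have first row $(1,0,0,0)$, so the block of a product is the product of the blocks. Hence (i) follows from Proposition~\ref{upper} and Lemma~\ref{criterion}.

If $\M$ halts, take a compact interval $[a,b]$ in the projection of $\Omega$ to the $u$-axis. There $\dist(3t,3\Z)<\frac15$, so $p\geq2B$. The solutions for which $Y([a,b])\subset\Omega$ and $\psi(Y(a))<0<\psi(Y(b))$ form an open set. It is non-empty, because $y$ can be prescribed freely on the three disjoint intervals $[3a,3b]+j$, $j=0,1,2$. Now (ii) follows from Proposition~\ref{lower} and Lemma~\ref{slope}.
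\end{proof}

In somewhat higher order we can remove the dependence on $x$, and widen the gap between the two alternatives.

\begin{theorem}\label{auto}
Let $k\geq7$. From a counter machine $\M$ one can compute a bounded tropical rational function $R$ over $\Q$ such that the autonomous equation
\begin{equation}\label{autoeq}
y(x+k)-y(x)=R\bigl(y(x+1),\ldots,y(x+k-1)\bigr)
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] If $\M$ does not halt, every tropical meromorphic solution has finite order.
\item[(ii)] If $\M$ halts, there is a non-empty open set of solutions each of which satisfies $T(r,y)\geq\exp(cr)$ for some $c>0$ and all large $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the graph of the second kind. Choose $J\subset\{0,\ldots,k-1\}$ with $k-4$ elements such that every residue modulo $k$ is a difference of two elements of $J$. One may take $\{0,1,3\}$ for $k=7$ and $\{0,1,2,4\}$ for $k=8$. For $k\geq9$ any choice works, since $k-4>k/2$. Let $i_1<i_2<i_3<i_4$ be the remaining indices.

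For $z\in\R^{\Z/k\Z}$ and $l\in\Z/k\Z$ put
$$
\mu_l(z)=\max_{j\in J}|z_{l+j}-j|,\qquad p_l(z)=12B\bigl(\tfrac13-\mu_l(z)\bigr)^+,\qquad Z_l=\{\mu_l\leq\tfrac13\}.
$$
The sets $Z_l$ are disjoint. Indeed, if $l\neq l'$ then $l+j\equiv l'+j'$ for some distinct $j,j'\in J$, and $z_{l+j}$ cannot be within $\frac13$ of both.

Let $F_1,\ldots,F_4$ be the increments $U_p$, $V_p$, $K_p$, $-\chi_p$ of \eqref{Phi}, regarded as functions of $(p;u,v,\xi,w)$. Each $F_\nu$ vanishes for $p=0$, and is independent of the $\nu$th of the variables $u,v,\xi,w$. Hence
$$
R(z_1,\ldots,z_{k-1})=\sum_{\nu=1}^4F_\nu\bigl(p_{-i_\nu}(z);z_{i_1-i_\nu},\ldots,z_{i_4-i_\nu}\bigr)
$$
does not involve $z_0$.

Fix $s$, and store $k$ consecutive values $y(s+n)$ in the positions $n$ modulo $k$ of a vector $z$. Equation \eqref{autoeq} updates these positions cyclically. If $z$ lies in no $Z_l$, nothing changes. If $z\in Z_l$, only the positions $l+i_\nu$ can change, so $z$ stays in $Z_l$ and $p=p_l(z)$ is constant. It follows that the same alternative holds for all positive and negative times. On $Z_l$, the $k$ updates starting from position $l$ act on $(z_{l+i_1},\ldots,z_{l+i_4})$ as $\Phi_p$.

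Outside the sets $Z_l$ we use the zero branch of $R$. On $Z_l$, the matrix of a full cycle has the form
$$
\begin{pmatrix}A&A'\\0&\mathrm{Id}\end{pmatrix},
$$
where $A$ is the matrix of $\Phi_p$ and $A'$ is bounded. Since $R$ is bounded, every solution is $O(1+|x|)$. If $\M$ does not halt, Proposition~\ref{upper} bounds all partial products of the blocks $A$ polynomially, and hence also those of the full matrices. Lemma~\ref{criterion} gives (i).

For (ii), take the solutions such that on $[0,\frac12]$ we have $|y(x+j)-j|<\frac16$ for $j\in J$, and the path $(y(x+i_1),\ldots,y(x+i_4))$ satisfies the hypothesis of Proposition~\ref{lower}. They form a non-empty open set, and for them $p\geq2B$. Apply that proposition and Lemma~\ref{slope}.
\end{proof}

Minsky's theorem now gives the following conclusion.

\begin{corollary}
Among the equations \eqref{thirdeq} defined over $\Q$, and among the autonomous equations \eqref{autoeq} defined over $\Q$ of any fixed order $k\geq7$, those with the tropical Painlev\'e property do not form a recursively enumerable set. In particular, the property is undecidable.

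The same holds if finite order is required only of a dense set of solutions. For \eqref{autoeq} it also holds if finite order is replaced by hyper-order less than one, or by the condition $\log T(r,y)=o(r)$.
\end{corollary}

The last two conditions are the growth assumptions of the second main theorems in \cite{LT,KT} and \cite{CZ}, respectively. So the test does not become decidable when it is relaxed to the natural range of those theorems.

\section{The tropical Painlev\'e property in the second order case}

Halburd and Southall formulated their test mainly for equations of the form
\begin{equation}\label{secondeq}
y(x+1)+y(x-1)=R(x,y(x)).
\end{equation}
In this class the tropical Painlev\'e property is compatible with arbitrary dynamics.

\begin{theorem}\label{second}
Let $S$ be a tropical rational function of one variable, and let $L$ be a positive integer. There is an equation \eqref{secondeq} with linear and $2$-periodic coefficients which has the tropical Painlev\'e property and satisfies the following. For every sequence $(z_j)_{j\geq2}$ with
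$$
z_{j+1}+z_{j-1}=S(z_j),\qquad |z_j|\leq L,
$$
there is a tropical meromorphic solution such that
\begin{equation}\label{sample}
y(2\cdot5^j-4)=(-1)^j\Bigl(2\cdot5^j-\frac14+\frac{z_j}{8L}\Bigr)\qquad(j\geq2).
\end{equation}
\end{theorem}

\begin{proof}
Replace $z_j$ by $z_j/(8L)$ and $S(z)$ by $S(8Lz)/(8L)$, so that $|z_j|\leq\frac18$. Let $f$ be a tropical rational function with $f(d)=\min\{d^+,1\}$ for $d\notin(3,4)$, with $1\leq f\leq11$ on $[3,4]$, and with
$$
f(\tfrac{13}4+z)=\tfrac94,\qquad f(\tfrac{15}4+z)=\tfrac{19}2+z+[S(z)]_1\qquad(|z|\leq\tfrac18).
$$
Put $F(x,y)=f(y-x)-f(-y-x)$, which is odd in $y$, and
$$
c(x)=\bigl(3-12\dist(x,2\Z+1)\bigr)^+,\qquad h(x)=\min\bigl\{x^+,(24-48\dist(x,2\Z))^+\bigr\}.
$$
The required equation is
\begin{equation}\label{example}
y(x+1)+y(x-1)=-[y(x)]_{c(x)}-[F(x,y(x))]_{h(x)}.
\end{equation}
For $|s|\leq\frac12$ let $x_n=2n+s$, $v_n=(-1)^ny(x_n)$, $\xi_n=(-1)^ny(x_n+1)$ and $c=c(s+1)\in[0,3]$. Then \eqref{example} becomes
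\begin{equation}\label{FU}
v_{n+1}=v_n+[\xi_n]_c,\qquad \xi_n=\xi_{n-1}-[F(x_n,v_n)]_{h(x_n)}.
\end{equation}
This describes a particle between the receding walls $v=\pm x$.

\smallskip
\textit{The embedded orbits.} Take $s=0$, so that $c=3$. Suppose that at an even integer $x\geq46$ we have $v=-(x+\frac{15}4+z_j)$ and $\xi=7+z_{j+1}$. After one step the particle is between the walls. After $m$ steps at speed $3$ its depth beyond the upper wall is $m-2x-\frac{15}4-z_j$. The first four positive depths are $\frac14-z_j$, $\frac54-z_j$, $\frac94-z_j$ and $\frac{13}4-z_j$, the last one at $m=2x+7$. They lower $\xi$ by $\frac14-z_j$, $1$, $1$ and $\frac94$. Only the last of these brings $\xi$ below $3$, namely to $\frac52+z_j+z_{j+1}$. The next depth is therefore $\frac{15}4+z_{j+1}$, and $\xi$ becomes
$$
\tfrac52+z_j+z_{j+1}-\tfrac{19}2-z_{j+1}-S(z_{j+1})=-(7+z_{j+2}).
$$
This is the mirror image of the initial state, with $j+1$ in place of $j$ and $5x+16$ in place of $x$. By induction, every solution with
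\begin{equation}\label{initial}
y(46)=46+\tfrac{15}4+z_2,\qquad y(47)=-7-z_3
\end{equation}
satisfies \eqref{sample}.

\smallskip
\textit{Finite order.} Fix an arbitrary solution. We verify the hypothesis of Lemma~\ref{criterion}, with constants independent of $s$. Up to signs and the order of the coordinates, the matrices are products of the two shears in \eqref{FU}. We choose branches independent of $v$ and $\xi$ whenever possible. If $|s|>\frac14$ then $c=0$, and if $x_n\leq0$ then $h(x_n)=0$. In these cases only one kind of shear occurs, and the products grow at most linearly. It remains to consider $|s|\leq\frac14$ and $n\geq7$, where the truncation by $h$ is inactive.

Let $d_n=|v_n|-x_n$. A \textit{visit} is a maximal block of consecutive $n\geq7$ with $d_n>0$. The sign of $v_n$ is constant during a visit, and by symmetry we take it to be positive. During the visit
$$
\xi_n=\xi_{n-1}-f(d_n),\qquad d_{n+1}=d_n+[\xi_n]_c-2,
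$$
so $\xi_n$ decreases. We need three facts.

(a) \textit{If $d_n>0$ and $\xi_{n-1}\leq2$, then $d_{n+1}\leq d_n-\min\{d_n,1\}$.} This holds because $f(d)\geq\min\{d,1\}$.

(b) \textit{At most eight indices of a visit have $|\xi_n|<c$.} These indices form a block. Suppose that $n-1$ and $n$ are in the block and $d_n<1$. Then $\xi_{n-1}-2=d_n-d_{n-1}<f(d_n)$, so $\xi_n<2$ and $d_{n+1}<1$. By (a) the visit ends at $n+1$ at the latest. Thus each index of the block, apart from the first and the last two, lowers $\xi$ by at least $1$. There are at most five such indices.

(c) \textit{Suppose that a visit begins at some $n>7$ with incoming value $\xi_*$. Then $c>2$ and $\xi_*>2$. If $(c-2)(\xi_*-2)\leq1$, this visit is the last one.} The first assertion holds because the depth has just increased. The depth increases by at most $c-2\leq1$ per step, and only while $\xi_n>2$. Fewer than $\xi_*-2$ indices have both $d_n\geq1$ and $\xi_n>2$. Hence $d_n<2+(c-2)(\xi_*-2)\leq3$ throughout, and so $f(d_n)\leq1$. The first value of $\xi_n$ not exceeding $2$ is therefore greater than $1$, and by (a) the visit has at most three further indices. It ends with $|\xi_n|\leq2$, and at this speed the particle never reaches a wall again.

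Between visits $\xi$ is constant. Such a flight has the identity matrix if $|\xi|\geq c$, and contributes $O(n)$ otherwise. By (c), a flight with $|\xi|<c$ either is the final flight or leads to the last visit. So all flights together contribute $O(n^2)$. By (b), any part of a visit gives a product of boundedly many shears of norm $O(n)$. This settles the case of at most two visits.

Suppose that there are at least three visits. At the start of the first visit, $d$ and $\xi$ are bounded uniformly in $s$. The counting in (c) then bounds the depth throughout this visit, and (a) bounds the number of its steps after $\xi$ has fallen to $2$. Hence the second visit has $\xi_*\leq X$, with $X$ independent of $s$. It is not the last visit, so (c) gives $c-2>1/X$.

In any visit the depth now rises by more than $1/X$ per step while $\xi_n\geq c$, and falls by more than $4$ per step while $\xi_n\leq-c$. With (b), this bounds the number of indices with $0<d_n<4$. As $f$ is constant for $d\geq4$, each visit contributes a bounded factor. Consecutive visits are at opposite walls, and the speed is at most $3$, so $x$ is multiplied by at least $5$ between them. There are thus $O(\log n)$ visits up to time $n$, and all partial products are polynomially bounded.
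\end{proof}

Call two systems \textit{equivalent} if they are related by a change of the dependent variables which, together with its inverse, is tropical rational with linear and periodic coefficients.

\begin{corollary}\label{chaos}
There is an equation \eqref{secondeq} with the tropical Painlev\'e property which is not equivalent to any ultra-discrete Painlev\'e equation, and for which every sequence of signs occurs as the signs of
$$
(-1)^jy(2\cdot5^j-4)-2\cdot5^j+\tfrac14\qquad(j\geq2)
$$
for some solution $y$.
\end{corollary}

\begin{proof}
Take $S(z)=100(|z|-1)$ and $L=2$. For any signs $(\varepsilon_j)_{j\in\Z}$, the equations
$$
z_j=\varepsilon_j\Bigl(1+\frac{z_{j-1}+z_{j+1}}{100}\Bigr)
$$
have a unique solution with $|z_j|\leq2$, by contraction. It has the signs $\varepsilon_j$ and satisfies $z_{j+1}+z_{j-1}=S(z_j)$. So Theorem~\ref{second} realizes every sequence of signs.

Change only the sign $\varepsilon_m$. Then $z_m$ changes by more than $1$. The moduli $\Delta_j$ of the changes satisfy $\Delta_j\leq(\Delta_{j-1}+\Delta_{j+1})/100$ for $j\neq m$, so $\Delta_j\leq4\cdot50^{-|j-m|}$. By \eqref{initial} and \eqref{sample}, the map over $n=2\cdot5^m-50$ steps from $x=46$ has Lipschitz constant at least a fixed positive multiple of $50^m$. This is not $O(n^2)$. An equivalence is bi-Lipschitz uniformly in $x$, so Theorem~\ref{painleve} completes the proof.
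\end{proof}

\begin{remark}
The periodic coefficients in \eqref{example} serve only to merge two equations into one. The same proof, with $c=3$, applies to the system
$$
y_1(x+1)+y_1(x)=-[y_2(x)]_3,\qquad y_2(x)+y_2(x-1)=-[F(2x,y_1(x))]_{2x^+},
$$
which is tropical rational in all its variables. We do not know whether there is such an example of the scalar form \eqref{secondeq} with $R$ tropical rational in $x$ and $y$. We also leave open whether the tropical Painlev\'e property is decidable for \eqref{secondeq}.
\end{remark}

\end{document}
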